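\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\FF}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cptwo}{\C\textup{P}^2}
\newcommand{\cptwobar}{\overline{\C\textup{P}}\,\!^2}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Topological non-realizability of finite projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruberman and Starkston proved that the lines of the projective plane over a finite field cannot be represented by locally flat $2$-spheres in $\cptwo$ with the same incidences. We give a short proof that treats all finite projective planes at once. The spheres would satisfy a mod $p$ linear relation, and every such relation involves at least four of them. An Euler characteristic count shows that a relation involving at least four spheres gives rise to one involving fewer, which is impossible.
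\end{abstract}

\maketitle

\section{Introduction}

A finite set of lines in $\cptwo$ determines an incidence relation, which records the lines through each intersection point. It is an old problem to decide which incidence relations arise in this way. In the topological version of the problem, each line may be replaced by any locally flat $2$-sphere in its homology class. Spheres are flexible enough to violate classical incidence theorems such as that of Pappus, but some patterns remain impossible.

\begin{theorem}\label{T:main}
Let $\Pi$ be a finite projective plane, for instance the projective plane over a finite field. There is no collection of locally flat spheres of self-intersection $1$ in $\cptwo$ that meet transversely according to the incidences of $\Pi$.
\end{theorem}

For planes over finite fields, this is the main theorem of Ruberman and Starkston \cite[Theorem 1.1]{RS}. They pass to a subplane of prime order $p$, blow up its points, and form a $p$-fold cover branched along a sub-arrangement of $2p$ lines. They compute the Betti numbers of this cover using results of Gilmer \cite{Gilmer}, and find that the lifted spheres do not fit in its second homology. For $p=2$ they also need the $G$-signature theorem; Golla \cite[\S 7]{Golla} later showed how to finish that case without it.

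Aceto and Golla \cite{AG} extended the result to arbitrary finite projective planes. They apply the $G$-signature theorem when the order is large, and rely on \cite{RS} and the classification of small planes for the remaining orders. In the smooth category, Aceto, McCoy and Park \cite{AMP} obtain further obstructions from Donaldson's theorem.

In this paper we prove Theorem~\ref{T:main} by one argument, which does not depend on the order or on the existence of coordinates. After blowing up, we remove \emph{all} of the spheres. The resulting $4$-manifold $V$ has $n$ lens spaces as its boundary and satisfies $\chi(V)+n=3$. We show that a class in $H^1(V;\FF_p)$ that is nonzero on more than three boundary components can always be replaced by a nonzero class that is nonzero on fewer. The combinatorics of $\Pi$ forbids such a descent. We construct no branched cover, compute no signature, and use nothing about the twisted second cohomology except that its dimension is non-negative.

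Several ingredients are borrowed. The blow-up, the mod $p$ relations, the relation given by two pencils, and the idea of playing an Euler characteristic against a relation with no smaller subrelation all come from \cite{RS}. The second step of Proposition~\ref{P:descent} is an elementary instance of the known principle that mod $p$ cohomology bounds cohomology twisted by a character of order $p$; see \cite{HS,Gilmer,CO,PS}. The weight bound in Lemma~\ref{L:relations} is standard in coding theory \cite{AK}. We prove everything that we need from these sources. Our contribution is the descent in the complement of all the spheres, which replaces the analysis of branched covers and the division into cases.

\section{Combinatorial line arrangements}

\subsection{Definitions}

\begin{definition}
A \emph{finite projective plane} $\Pi$ of \emph{order} $q\geq 2$ consists of $n=q^2+q+1$ points and $n$ lines, with the following incidences. Each line contains $q+1$ points, and each point lies on $q+1$ lines. Two distinct lines share exactly one point, and two distinct points lie on exactly one line.
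\end{definition}

The projective plane over $\FF_q$ is an example of order $q$.

\begin{definition}
A \emph{topological realization} of $\Pi$ assigns to each line $L$ a locally flat sphere $S_L\subset\cptwo$ of self-intersection $1$, and to the points of $\Pi$ distinct points of $\cptwo$. We require that $P\in S_L$ exactly when $P\in L$, and that the spheres have no other intersections. The spheres must be \emph{transverse}: in some chart centered at $P$, those through $P$ are pairwise transverse linear planes.
\end{definition}

We orient every $S_L$ so that it represents the class $h$ of a complex line. Two of the spheres meet only once, so all intersections are positive.

\begin{remark}\label{R:local}
As usual, we may assume that the planes at $P$ are complex lines, so that $P$ can be blown up. Indeed, choose oriented coordinates $(x,y)\in\C^2$ in which one plane is $\{x=0\}$ with its complex orientation. The others are graphs $y=\alpha_jx+\beta_j\bar x$, and positivity says that $|\alpha_j-\alpha_k|>|\beta_j-\beta_k|$ for $j\neq k$. Multiply every $\beta_j$ by the same cutoff function of $x$, with values in $[0,1]$, equal to $0$ near the origin and to $1$ outside a small disk. The inequality shows that this creates no new intersections.
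\end{remark}

\subsection{Mod $p$ relations}

Let $p$ be a prime. A \emph{mod $p$ relation} of $\Pi$ is a choice of $a_L\in\FF_p$ for each line $L$ such that
\begin{equation}\label{E:relation}
\sum_{L}a_L=0\qquad\text{and}\qquad \sum_{L\ni P}a_L=0\quad\text{for every point }P.
\end{equation}
Its \emph{weight} is the number of lines with $a_L\neq0$.

\begin{lemma}\label{L:relations}
If $p$ divides $q$, then $\Pi$ has a nonzero mod $p$ relation, and every nonzero mod $p$ relation has weight at least $4$.
\end{lemma}

\begin{proof}
Fix a point $Q$, and let $u^Q_L$ be $1$ if $Q\in L$ and $0$ otherwise. Each of the sums in \eqref{E:relation}, applied to $u^Q$, equals $1$ or $q+1$, and so equals $1$ in $\FF_p$. Hence $u^Q-u^{Q'}$ is a nonzero relation whenever $Q\neq Q'$.

Now let $a$ be a relation with $a_L\neq0$. Through each of the $q+1$ points of $L$ there passes another line with nonzero coefficient, and these lines are distinct. So the weight is at least $q+2\geq4$.
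\end{proof}

\section{Mod $p$ classes and local systems}

We quote three foundational facts about topological manifolds, for which \cite{FNOP} is a general reference.
\begin{enumerate}
\item A closed locally flat surface in a $4$-manifold has a normal disk bundle \cite[\S 9.3]{FQ}.
\item A compact manifold is homotopy equivalent to a finite CW complex \cite{West}. In particular, its fundamental group is finitely generated, and its Euler characteristic can be computed with coefficients in any rank one complex local system.
\item For a compact oriented $4$-manifold $V$ and a local system $\mathcal E$ on it, Poincar\'e--Lefschetz duality gives $H^k(V;\mathcal E)\cong H_{4-k}(V,\partial V;\mathcal E)$.
\end{enumerate}

Let $V$ be a compact, connected, oriented $4$-manifold whose boundary components $Y_1,\dots,Y_n$ are lens spaces. Put $G=\pi_1(V)$. After joining $Y_j$ to the base point, let $\mu_j\in G$ be a generator of the image of $\pi_1(Y_j)$; it has finite order. The \emph{weight} of a class $\phi\in H^1(V;\FF_p)=\Hom(G,\FF_p)$ is the number of $j$ with $\phi(\mu_j)\neq0$.

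\begin{proposition}\label{P:descent}
If $\phi\in H^1(V;\FF_p)$ has weight $w>0$ and $w>\chi(V)+n$, then some nonzero class in $H^1(V;\FF_p)$ has weight less than $w$.
\end{proposition}

\begin{proof}
Put $\omega=e^{2\pi i/p}$ and $\rho(g)=\omega^{\phi(g)}$. Let $\C_\rho$ be the local system with monodromy $\rho$, and write $b_k=\dim H^k(V;\C_\rho)$.

\smallskip
\emph{Step 1: $b_1>0$.} We have $b_0=0$ because $\rho$ is nontrivial, and $b_4=0$ because $\partial V\neq\emptyset$. The dual of $\C_\rho$ is its complex conjugate, so duality gives $b_3=\dim H^1(V,\partial V;\C_\rho)$. In the exact sequence
\[
H^0(\partial V;\C_\rho)\longrightarrow H^1(V,\partial V;\C_\rho)\longrightarrow H^1(V;\C_\rho),
\]
the first term has dimension $n-w$, the number of boundary components on which $\rho$ is trivial. Thus $b_3\leq n-w+b_1$, and
\[
\chi(V)=-b_1+b_2-b_3\geq -2b_1-n+w.
\]
Since $w>\chi(V)+n$, this forces $b_1>0$.

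\smallskip
\emph{Step 2: reduction mod $p$.} By Step 1 there is a function $c\colon G\to\C$ satisfying
\begin{equation}\label{E:cocycle}
c(gg')=c(g)+\rho(g)\,c(g')
\end{equation}
that is not a multiple of the coboundary $g\mapsto\rho(g)-1$. Renumber so that $\phi(\mu_1)\neq0$. After subtracting a multiple of that coboundary, we have $c(\mu_1)=0$, and still $c\neq0$. If $\phi(\mu_j)=0$, then $c(\mu_j^k)=k\,c(\mu_j)$ for all $k$, so $c(\mu_j)=0$ because $\mu_j$ has finite order. Hence $c$ vanishes on at least $n-w+1$ of the $\mu_j$.

Let $A\subset\C$ be the $\Z[\omega]$-module spanned by the values of $c$. By \eqref{E:cocycle} it is spanned by the values on a finite generating set of $G$. So $A$ is a nonzero free abelian group of finite rank, and $A\neq pA$. Since $(1-\omega)^p\in p\,\Z[\omega]$, it follows that $A\neq(1-\omega)A$. Therefore $A/(1-\omega)A$ is a nonzero vector space over $\Z[\omega]/(1-\omega)=\FF_p$, and there is an additive surjection $\lambda\colon A\to\FF_p$ with $\lambda(\omega z)=\lambda(z)$ for all $z\in A$.

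By \eqref{E:cocycle}, the map $\lambda\circ c\colon G\to\FF_p$ is a homomorphism. It is nonzero because the values of $c$ span $A$. It vanishes wherever $c$ does, so its weight is at most $w-1$.
\end{proof}

\section{Non-realizable line arrangements}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that a plane $\Pi$ of order $q$ has a topological realization, and let $p$ be a prime dividing $q$. Using Remark~\ref{R:local}, blow up all $n$ points to obtain $X=\cptwo\mathbin{\#}n\cptwobar$, with exceptional classes $e_P$. The proper transforms $F_L$ of the $S_L$ are $n$ disjoint locally flat spheres, with
\[
[F_L]=h-\sum_{P\in L}e_P,\qquad [F_L]^2=-q.
\]
Let $V$ be the complement of the interiors of disjoint normal disk bundles of the $F_L$. It is compact, connected and oriented. Its boundary consists of $n$ lens spaces, and the fundamental group of the one around $F_L$ is generated by the meridian $\mu_L$. Moreover,
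\[
\chi(V)+n=\big(\chi(X)-2n\big)+n=(n+3)-n=3.
\]

Consider the exact sequence
\[
H_2(X)\longrightarrow H_2(X,V)\longrightarrow H_1(V)\longrightarrow H_1(X)=0.
\]
The group $H_2(X,V)\cong\Z^n$ has a basis of normal disks, whose boundaries are the $\mu_L$. The first map sends a class to its intersection numbers with the $F_L$. Applying it to $h$ and the $e_P$, we see that $H_1(V)$ is generated by the $\mu_L$, subject to
\[
\sum_L\mu_L=0\qquad\text{and}\qquad\sum_{L\ni P}\mu_L=0\quad\text{for every point }P.
\]
So setting $a_L=\phi(\mu_L)$ identifies $H^1(V;\FF_p)$ with the space of mod $p$ relations of $\Pi$, and this identification preserves weights.

By Lemma~\ref{L:relations}, there is a nonzero class in $H^1(V;\FF_p)$. Choose one of least weight $w$. The same lemma gives $w\geq4>\chi(V)+n$. Proposition~\ref{P:descent} now produces a nonzero class of smaller weight, a contradiction.
\end{proof}

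\begin{remark}
The threshold in Proposition~\ref{P:descent} is sharp. For odd $p$, the action of $\Z/p$ on $\cptwo$ generated by $\operatorname{diag}(1,\omega,\omega^2)$ has three fixed points. Remove invariant open balls around them, and let $V$ be the quotient of what remains. Then $\chi(V)+n=3$, and every nonzero class in $H^1(V;\FF_p)\cong\FF_p$ has weight $3$.
\end{remark}

\end{document}
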